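\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fa}{\mathfrak a} \newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d} \newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f} \newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h} \newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l} \newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n} \newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p} \newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r} \newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t} \newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v} \newcommand{\fw}{\mathfrak w}
\newcommand{\fx}{\mathfrak x} \newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\RR}{\mathbb R} \newcommand{\CC}{\mathbb C}
\newcommand{\bR}{\mathbf R} \newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A} \newcommand{\bU}{\mathbf U}
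\DeclareMathOperator{\Lie}{Lie} \DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad} \DeclareMathOperator{\nil}{nil}
\newcommand{\notes}{\noindent{\bf Notes.}\ }

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{A classification of Poisson homogeneous spaces of real and complex Poisson-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Poisson homogeneous spaces, with arbitrary stabilizers, of every connected real or complex Poisson-Lie group whose double is reductive. This includes the real simple groups of any rank with any non-triangular bracket. The result comes from a normal form for Lagrangian subalgebras that holds in every double. For a reductive group with an arbitrary bracket, the normal form leaves one parameter unlisted, namely a subalgebra of an explicit Lie algebra, and listing this parameter is in general a wild problem.
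\end{abstract}

\begin{sloppypar}

Let $G$ be a connected Poisson-Lie group over $k=\RR$ or $\CC$, and let $\fd$ be the double of the Lie bialgebra $\fg=\Lie G$. The group $G$ acts on $\fd$, preserving the bracket and the scalar product $\langle\cdot\,,\cdot\rangle$. A subspace $\fl\subset\fd$ is {\it Lagrangian} if $\fl^\perp=\fl$. By Drinfeld's theorem \cite{Dr}, the isomorphism classes of Poisson homogeneous $G$-spaces $G/S$ are in bijection with the $G$-conjugacy classes of pairs $(S,\fl)$, where $S\subset G$ is a closed subgroup and $\fl\subset\fd$ is an $S$-stable Lagrangian subalgebra with $\fl\cap\fg=\Lie S$.

Karolinsky \cite{K} considered a complex reductive group with the Sklyanin bracket, for which $\fd=\fg\times\fg$. He listed the $G$-orbits of Lagrangian subalgebras in terms of roots and nilpotent elements, and so classified the spaces with connected $S$.

Here we extend his normal form to an arbitrary $G$ (Theorem \ref{main}). For each orbit we also describe all the subgroups $S$ that belong to it, connected or not (Theorem \ref{stab}). When $\fd$ is reductive, this is a complete classification. It covers the non-compact real forms with doubles $\fg\times\fg$ and $\fg\otimes\CC$, and also their dual groups. When $\fd$ is not reductive, one parameter of the normal form is itself a Lagrangian subalgebra, in a Lie algebra without semisimple ideals. For reductive $G$ we express it through a subalgebra and a $2$-form (Theorem \ref{red}), and we explain why no list of its values can be expected.

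Several cases were known. Compact groups were treated in \cite{K96}. Evens and Lu \cite{EL2} gave another form and proof of the theorem of \cite{K}. Lu and Yakimov \cite{LY} classified a family of double cosets over algebraically closed fields and computed the stabilizers. This describes the orbits of the normalizer of any Lagrangian subalgebra of a complex semisimple $\fg\times\fg$. Delorme \cite{De} found all Lagrangian subalgebras of complex reductive Lie algebras. Over $\RR$, the varieties of Lagrangian subalgebras of $\fg\otimes\CC$ and $\fg\times\fg$ were studied in \cite{EL1} and \cite{Ly}. For non-compact real forms, the only classification of the $G$-orbits known to us, apart from low-dimensional examples, is that of Karolinsky and Lyapina \cite{KL} for $\fg\times\fg$ with $\fg$ simple of real rank one.

The plan of using a Jordan decomposition and invariant Cartan subalgebras is outlined in \cite{K}. Our induction on parabolic subalgebras is a version, free of Weyl group combinatorics, of those in \cite{Y,Lus,LY}; see also \cite{Sp} for symmetric varieties. The Jordan decomposition for two involutions was used by Matsuki \cite{Ma}.

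Section \ref{double} describes the double, and Section \ref{class} contains the statements. Sections \ref{pr1}--\ref{pr3} contain the proofs. In Section \ref{ex} we work out an example.

\section{Structure of the double}\label{double}

All Lie algebras are over $k$. Roots are taken in the complexification $\fx_\CC=\fx\otimes_k\CC$. We write $Z(\fx)$ for the center of $\fx$ and $\fx'$ for $[\fx,\fx]$.

Let $\fs$ be the largest semisimple ideal of $\fd$, and let $\fe$ be its centralizer. Then $\fd=\fs\oplus\fe$ is an orthogonal sum of ideals, and $\fd$ is reductive iff $\fe$ is abelian. Since $G$ is connected, it acts on $\fs$ by inner automorphisms.

Let $\fp\subset\fs$ be a parabolic subalgebra. Its orthogonal complement in $\fs$ is its nilradical $\fn$. Thus $\fp/\fn=\fa\oplus\fz$, with $\fa$ semisimple and $\fz$ abelian, carries a nondegenerate scalar product. Let $\pi:\fp\to\fa$ be the projection. Recall that inner automorphisms preserving $\fp$ act trivially on $\fz$.

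A pair $(\fp,\theta)$ is {\it admissible} if $\theta$ is an automorphism of $\fa$ such that
$$\theta^2=1,\qquad \langle\theta v,\theta w\rangle=-\langle v,w\rangle .$$
We allow $\fa=0$. An automorphism of a complex simple Lie algebra preserves every invariant form. Hence $\theta$ interchanges the simple ideals of $\fa_\CC$ in pairs, and its fixed subalgebra $\fa^\theta$ is semisimple and Lagrangian in $\fa$. For a Lagrangian subalgebra $\fl_0\subset\fz\oplus\fe$, let $\fl(\fp,\theta,\fl_0)$ be the preimage of $\fa^\theta\oplus\fl_0$ in $\fp\oplus\fe$.

\begin{proposition}\label{triples}
The map $(\fp,\theta,\fl_0)\mapsto\fl(\fp,\theta,\fl_0)$ is a $G$-equivariant bijection onto the set of Lagrangian subalgebras of $\fd$.
\end{proposition}

For complex reductive $\fd$ this is due to \cite{K,De}. We apply it to $\fg$ itself and write, once and for all,
$$\fg=\fl(\fp_1,\tau,\fg_0).$$
Objects attached to $\fp_1$ carry the index $1$. The pair $(\fp_1,\tau)$ is preserved by $G$.

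\begin{proposition}\label{reddouble}
Suppose $\fg$ is reductive. Then $\fp_1=\fs$, and there are decompositions into ideals
$$\fg=\fs^\tau\oplus\fk\oplus Z(\fg),\qquad \fe=(\fk\ltimes\fk^*)\oplus\fe_0 .$$
Here $\fk$ is semisimple, the second sum is orthogonal, $\fk\ltimes\fk^*$ has its natural scalar product, and $Z(\fg)$ is a Lagrangian ideal of $\fe_0$.
\end{proposition}

\section{Classification theorems}\label{class}

Call a Cartan subalgebra $\ft\subset\fs$ {\it adapted} if $\ft\subset\fp_1$ and $\pi_1(\ft)$ is $\tau$-stable. The $\tau$-stable Cartan subalgebras of $\fa_1$ are the centralizers of the Cartan subalgebras of $\fa_1^\tau$. The Cartan subalgebras of $\fp_1$ with a given image in $\fa_1$ form one orbit of $\exp\fn_1\subset G$. So the $G$-classes of adapted $\ft$ correspond to the conjugacy classes of Cartan subalgebras of $\fa_1^\tau$. Fix a set $\mathcal T$ of representatives. It is finite, and it has one element if $k=\CC$.

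Take $\ft\in\mathcal T$, with root system $\bR$. Take an admissible pair $(\fp,\xi)$ such that $\ft\subset\fp$ and $\pi(\ft)$ is $\xi$-stable. Let $\bP\subset\bR$ be the set of roots of $\fp$, and let $\bA=\bP\cap(-\bP)$. Then $\xi$ induces an involution $\sigma$ of $\bA$, and $\tau$ induces an involution of $\bA_1$. Neither has fixed points.

Form a graph with vertex set $\bR$, having one edge for each pair $\{\alpha,\tau\alpha\}\subset\bA_1$ and one edge for each pair $\{\alpha,\sigma\alpha\}\subset\bA$. Its components are cycles and paths; a double edge counts as a cycle and an isolated vertex as a path. Let $\bU$ be the union of the cycles, and let $\nu$ be the number of path components contained in $\bP_1\cap\bP$. We shall see that there is a reductive subalgebra $\fm\subset\fs$ with
$$\fm_\CC=\ft_\CC\oplus\bigoplus_{\alpha\in\bU}\fs_\alpha .$$
The algebra $\fm'$ embeds in $\fa_1$ and in $\fa$, so that $\tau$ and $\xi$ act on it. We shall also see that
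$$\ff=\{v\in\fm'\mid\tau v=\xi v=v\}$$
is reductive. We impose the condition
\begin{equation}\label{fund}
\ft\cap\ff\ \text{ is a fundamental Cartan subalgebra of }\ff .
\end{equation}
For $k=\RR$, {\it fundamental} means that no root takes only real values on it. For $k=\CC$, every Cartan subalgebra counts as fundamental.

Choose $x,y\in\ff$ such that $([x,y],x,y)$ satisfies the relations of an $\mathfrak{sl}_2$-triple and
$$h=x-y\in\ft .$$
The case $x=y=0$ is allowed. The element $h$ determines $(x,y)$ up to $\Int\ff$ (see (N2) in Section \ref{pr2}). Define an operator $J$ on $\fm'$ by $\langle v,w\rangle=\kappa(Jv,w)$, where $\kappa$ is the Killing form of $\fm'$, and put
\begin{equation}\label{theta}
\theta=\xi\cdot\exp(\ad Jx)\in\Aut\fa .
\end{equation}
Finally choose a Lagrangian subalgebra $\fl_0\subset\fz\oplus\fe$. The pair $(\fp,\theta)$ is admissible, and we write $L(\ft,\bP,\sigma,\xi,h,\fl_0)$ for the $G$-orbit of $\fl=\fl(\fp,\theta,\fl_0)$.

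\begin{theorem}\label{main}
Let $G$ be any connected real or complex Poisson-Lie group.

{\rm 1)} Every Lagrangian subalgebra of $\fd$ lies in one of the orbits $L(\ft,\bP,\sigma,\xi,h,\fl_0)$.

{\rm 2)} Two collections define the same orbit iff they have the same $\ft$ and their parameters $(\bP,\sigma,\xi,h,\fl_0)$ are conjugate under the normalizer of $\ft$ in $G$.
\end{theorem}

\notes 1) The parameters $(\ft,\bP,\sigma)$ take finitely many values, and so does $h$ for a given $\xi$. The map $\xi$ is given by one nonzero scalar for each $\sigma$-orbit in a $\sigma$-stable system of simple roots of $\bA$; for $k=\RR$ it must commute with complex conjugation. If $\fd$ is reductive, then $\fl_0$ is just a Lagrangian {\it subspace} of $\fz\oplus\fe$. At the other extreme, for $\fs=0$, the theorem says nothing.

2) The subalgebra $\ft\cap\ff$ is a Cartan subalgebra of $\ff$ iff $\tau\sigma$ preserves a system of simple roots of $\bU$ (see the remark after Lemma \ref{cartan}). For the Sklyanin bracket on a complex reductive group, $\bP$ is a pair of parabolic subsets and $\xi$ is an isomorphism between the two corresponding semisimple algebras. We then recover \cite[Theorem 2.1]{K}, up to the normalization of $x$ and $h$.

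3) Let $\fg$ be a real form of a complex simple Lie algebra, and let $\fd=\fg\otimes\CC$ with the imaginary part of the Killing form. Then $\tau$ is complex conjugation, $\ft$ is the complexification of a Cartan subalgebra of $\fg$, $\fp$ is a complex parabolic subalgebra, and $\xi$ is antilinear.

4) The proof does not use the subalgebra $\fg^*\subset\fd$. Thus it also applies to the quasi-Poisson setting of \cite{KM}. In particular it treats the diagonal in $\fg\times\fg$ for every real semisimple $\fg$, which removes the rank restriction in \cite{KL}.

\bigskip

We turn to the stabilizers. Let $\ff^x$ be the centralizer of $x$ in $\ff$, and let $\ff_0$ be the centralizer of both $x$ and $y$. Let $\fh_0$ be a fundamental Cartan subalgebra of $\ff_0$. Put
$$V=\fg\cap\fl\cap(Z(\fm)\oplus\fe),\qquad
C=\{g\in G\mid g\fl=\fl,\ g\fm=\fm,\ gy=y\}.$$
The subalgebra $V$ does not depend on $\xi$ and $h$, because the action of $\theta$ on $\pi(Z(\fm))$ is determined by $\sigma$. Let $C_0$ be the connected subgroup with Lie algebra $V\oplus\ff_0$. Call a subalgebra of $\fg$ {\it integrable} if the corresponding connected subgroup is closed in $G$.

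\begin{theorem}\label{stab}
{\rm 1)} The stabilizer of $\fl$ in $G$ is $C\ltimes U$, where $U$ is a closed, connected, simply connected nilpotent subgroup. Moreover,
$$\fl\cap\fg=V\oplus\ff_0\oplus\Lie U,\qquad \dim(\fl\cap\fg)=\dim V+\dim\ff^x+\nu .$$

{\rm 2)} The orbit of $\fl$ comes from a Poisson homogeneous space iff $V\oplus\fh_0$ is integrable. If $G$ is complex or linear, this holds iff $V$ is integrable.

{\rm 3)} In that case the isomorphism classes of Poisson homogeneous spaces with this orbit are in bijection with the conjugacy classes of discrete subgroups of $\Gamma=C/C_0$. The stabilizer $S$ is the preimage of the discrete subgroup in $C\ltimes U$.

{\rm 4)} Suppose $\fd$ is reductive. Then $C$ consists of the elements of $G$ that fix $Z(\fm)$ pointwise, fix $x$ and $y$, and commute with $\xi$. The identity component $\Gamma^0$ is central in $\Gamma$. If in addition $\fg$ is reductive and the center of $G$ has finitely many components, then $\Gamma/\Gamma^0$ is finite.
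\end{theorem}

In the situation of 4), a discrete subgroup of $\Gamma$ is specified by a discrete subgroup $\Delta$ of the connected abelian group $\Gamma^0$, a subgroup $\Pi\subset\Gamma/\Gamma^0$, and a homomorphic lifting $\Pi\to\Gamma/\Delta$.

Now let $\fg$ be reductive, with an arbitrary cobracket. Both $\fs$ and $\fa$ have Lagrangian subspaces, so by Witt's theorem $\fz=\fz_+\oplus\fz_-$ with $\fz_\pm$ Lagrangian. Choose a Lagrangian complement $\fq_0$ to $Z(\fg)$ in $\fe_0$. Then
$$\fz\oplus\fe=\fq\oplus\fq^*,\qquad \fq=\fz_+\oplus\fk\oplus\fq_0,\qquad \fq^*=\fz_-\oplus\fk^*\oplus Z(\fg),$$
and $\fq^*$ is an abelian ideal. Give $\fq$ the bracket $[\cdot\,,\cdot]_\fq$ of the quotient by $\fq^*$. Put $\omega(a,b,c)=\langle[a,b],c\rangle$ for $a,b,c\in\fq$; this $3$-form depends only on the $\fq_0$-components. Consider the pairs $(\fb,\beta)$, where $\fb\subset\fq$ is a subalgebra and $\beta$ is a skew form on $\fb$ satisfying the linear equations
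\begin{equation}\label{beta}
\beta([a,b]_\fq,c)+\beta([b,c]_\fq,a)+\beta([c,a]_\fq,b)=\omega(a,b,c).
\end{equation}

\begin{theorem}\label{red}
Let $\fg$ be reductive, and fix $(\ft,\bP,\sigma,\xi,h)$.

{\rm 1)} The possible $\fl_0$ correspond bijectively to the pairs $(\fb,\beta)$ by
$$\fl_0=\{a+\lambda\mid a\in\fb,\ \lambda\in\fq^*,\ \lambda|_\fb=\beta(a,\cdot)\}.$$

{\rm 2)} Two pairs give the same $G$-orbit iff they differ by the action of $\Int\fk$ and a shift $\beta\mapsto\beta+\langle z,[\cdot\,,\cdot]_\fq\rangle$ with $z\in Z(\fg)$.
\end{theorem}

\notes 1) For $\fd=\fg\ltimes\fg^*$ with $\fg$ semisimple this is known \cite{KS}, and we use the same computation.

2) The parameter $\fb$ cannot be removed, since every subalgebra of $\fk$ occurs with $\beta=0$ (compare \cite[Introduction]{EL2}). For the zero bracket on $SL_n(\CC)\times(\CC^*)^2$ we have $\fq=\mathfrak{sl}_n\oplus\CC^2$ and $\omega=0$. Taking for $\fb$ the graphs of homomorphisms $\CC^2\to\mathfrak{sl}_n$, we embed the similarity classes of pairs of commuting traceless matrices into the set of orbits. As $n$ varies, this problem contains the similarity problem for arbitrary tuples of matrices \cite{GP}.

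\section{Proof of Propositions \ref{triples} and \ref{reddouble}}\label{pr1}

In the following lemma $\fd$ is any Lie algebra with a nondegenerate invariant scalar product.

\begin{lemma}\label{iso}
Let $\fb\subset\fd$ be a reductive Lagrangian subalgebra with simple ideals $\fb_1,\dots,\fb_r$. Then $\fd$ is an orthogonal sum of ideals $\fd_0,\dots,\fd_r$, where $Z(\fb)$ is a Lagrangian ideal of $\fd_0$, and for $i\ge1$ the ideal $\fd_i\supset\fb_i$ is either semisimple or equal to $\fb_i\ltimes\fb_i^*$. If $k=\CC$ and $\fd_i$ is semisimple, then $\fd_i$ is a sum of two simple ideals and $\fb_i$ is the graph of an isomorphism between them.
\end{lemma}

\begin{proof}
As a $\fb'$-module, $\fd\simeq\fb\oplus\fb^*$. Let $\fd_0$ be the trivial isotypic component, and let $\fd_i\simeq\fb_i\oplus\fb_i$ be the others. They are pairwise orthogonal.

Let $i\ge1$ and $j\ne i$. Since $\fd_i=[\fb_i,\fd_i]$ and $[\fb_i,\fd_j]=0$, the Jacobi identity gives $[\fd_i,\fd_j]\subset[\fb_i,\fd]=\fd_i$. By symmetry $[\fd_i,\fd_j]=0$ if $j\geq1$. For $c\in\fd_0$, the skew form $\langle c,[v,w]\rangle$ on $\fd_i$ is $\fb_i$-invariant and descends to $\fd_i/\fb_i\simeq\fb_i$. Invariant forms on $\fb_i$ are symmetric, so this form is zero, and $[\fd_0,\fd_i]=0$. Being pairwise orthogonal and commuting, the components are ideals.

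The subspace $Z(\fb)$ is Lagrangian in $\fd_0$. It is an ideal because $\langle[\fd_0,Z(\fb)],Z(\fb)\rangle=0$.

The radical $\fr$ of $\fd_i$ meets $\fb_i$ trivially. If $\fr\ne0$, it is an irreducible complement to $\fb_i$. Then $\fr$ is abelian, and it is isotropic since $\fr=[\fb_i,\fr]$. So $\fd_i=\fb_i\ltimes\fb_i^*$.

Let $\fr=0$ and $k=\CC$. The Killing form of $\fd_i$ does not vanish on $\fb_i$, so $\fd_i$ is not simple. It is therefore a sum of two simple ideals, each isomorphic to $\fb_i$ as a $\fb_i$-module, and $\fb_i$ projects isomorphically onto both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triples}]
The map is equivariant and takes values in Lagrangian subalgebras. It suffices to prove bijectivity for $k=\CC$, since by uniqueness the triple of a real subalgebra is stable under complex conjugation.

First, the radical $\fr$ of $\fe$ contains its orthogonal complement $\fr^\perp$ in $\fe$. Indeed, $\fr^\perp$ is an ideal commuting with $\fr$, so its radical $\fr\cap\fr^\perp$ is central in it. Hence $[\fr^\perp,\fr^\perp]$ is a semisimple ideal of $\fe$ and must vanish. Thus $\fr^\perp\subset\fr$.

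Let $\fl$ be a Lagrangian subalgebra. If $\fp$ is parabolic and $\fl\subset\fp\oplus\fe$, then $\fn\subset\fl$. If $\tilde\fp$ is another such parabolic subalgebra, then $\fn\subset\tilde\fp$, so $\fp\cap\tilde\fp=(\fp\cap\tilde\fp)+\fn$ is parabolic. Hence there is a smallest such $\fp$, and we fix it.

The quotient $\bar\fl=\fl/\fn$ is Lagrangian in $\fa\oplus(\fz\oplus\fe)$. Its projection $\fb$ to $\fa$ lies in no proper parabolic subalgebra. By Morozov's theorem \cite[Ch.~6, \S1]{GOV}, such a subalgebra is semisimple.

For a subspace $E\subset\fz\oplus\fe$, let $\fb(E)$ be the projection of $\bar\fl\cap(\fa\oplus E)$ to $\fa$. Since $\bar\fl$ is Lagrangian, $\fb(E)^\perp=\fb(E^\perp)$, the complements being taken in $\fa$ and in $\fz\oplus\fe$. Take $E=\fz\oplus\fr$, so that $E^\perp\subset E$. Then $\fb(E)$ is an ideal of $\fb$, hence equals its derived algebra. As $E$ is solvable, this forces $\fb(E)=\fb(0)$. Therefore
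$$\fb=\fb(0)^\perp=\fb(E)^\perp=\fb(E^\perp)\subset\fb(E)=\fb(0).$$
So $\bar\fl=\fb\oplus\fl_0$, with $\fb\subset\fa$ and $\fl_0\subset\fz\oplus\fe$ Lagrangian. By Lemma \ref{iso}, $\fb=\fa^\theta$ for an involution $\theta$ interchanging the simple ideals in pairs. It changes the sign of the scalar product because $\fb$ is isotropic. This proves surjectivity.

Conversely, let $\fl=\fl(\fp,\theta,\fl_0)$. If $\fa^\theta$ lay in a proper parabolic subalgebra of $\fa$, it would contain the nilradical of the latter as an ideal. This is impossible, as $\fa^\theta$ is semisimple. So $\fp$ is the smallest parabolic subalgebra considered above, and $\fl$ determines $\fp$, $\fl_0$ and $\fa^\theta$. Finally, $\theta=-1$ on the Killing complement of $\fa^\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reddouble}]
Apply Lemma \ref{iso} to $\fb=\fg$. Let $\fe_0=\fd_0$, and let $\fk$ be the sum of the $\fb_i$ for which $\fd_i$ is not semisimple. The algebra $(\fk\ltimes\fk^*)\oplus\fe_0$ has an abelian Lagrangian ideal. A semisimple ideal is orthogonal to it, hence contained in it, hence zero. So $\fs$ is the sum of the remaining $\fd_i$. The algebra $\fg\cap\fs$ is semisimple and has $\fn_1$ as an ideal. Thus $\fp_1=\fs$ and $\fg\cap\fs=\fs^\tau$.
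\end{proof}

\section{Proof of Theorem \ref{main}}\label{pr2}

Call a subalgebra $\fw$ of a semisimple Lie algebra {\it full} if it contains a Cartan subalgebra. Split its set of roots $\Phi$ into $\Phi\cap(-\Phi)$ and the rest. This writes $\fw$ as the sum of a full reductive subalgebra and the largest ideal $\nil\fw$ consisting of nilpotent elements. Full reductive complements to $\nil\fw$ will be called {\it Levi factors}. We write $\exp v$ for $\exp\ad v$ when it acts on a Lie algebra. We use the following standard facts \cite[Ch.~VII, \S\S2--3; Ch.~VIII, \S3]{Bou}.

\begin{itemize}
\item[(F1)] Every full reductive subalgebra of $\fw$ lies in exactly one Levi factor. The group $\exp(\nil\fw)$ acts simply transitively on the Levi factors. (Over $\CC$ this follows from the conjugacy of Cartan subalgebras. The conjugating element is unique, which gives the real case.)
\item[(F2)] The Cartan subalgebras of $\fw$ are the Cartan subalgebras of the ambient algebra that lie in $\fw$. Every Cartan subalgebra of a quotient of $\fw$ is the image of one of them.
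\item[(F3)] The intersection of two parabolic subalgebras is full. If $\fw\subset\fp$ is full, then $\pi(\fw)$ is full in $\fa$, $\pi(\nil\fw)=\nil\pi(\fw)$, and $\pi$ maps Levi factors to Levi factors.
\end{itemize}

For the next two lemmas, let $\fs$ be any semisimple Lie algebra with parabolic subalgebras $\fp_1,\fp_2$. Let $\theta_i$ be automorphisms of $\fa_i=\fp_i/\rad\fp_i$ with $\theta_i^2=1$. Call a subspace of $\fs$ {\it invariant} if it lies in $\fp_1\cap\fp_2$ and its image in $\fa_i$ is $\theta_i$-stable for $i=1,2$.

\begin{lemma}\label{exist}
There exists an invariant full reductive subalgebra.
\end{lemma}

\begin{proof}
We use induction on $\dim\fs$. If $\fp_1=\fp_2=\fs$, take $\fs$ itself. Otherwise we may assume, by symmetry, that $\fp_1\ne\fs$.

The subalgebra $\fb=\pi_2(\fp_1\cap\fp_2)$ is parabolic in $\fa_2$, and $\nil\fb=\pi_2(\fn_1\cap\fp_2)$. Put
$$\fy=\fb\cap\theta_2\fb,\qquad \fx=\fp_1\cap\pi_2^{-1}(\fy),\qquad \hat\fp=\pi_1(\fx).$$
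These subalgebras are full by (F2) and (F3). We claim that $\hat\fp$ is parabolic in $\fa_1$. Take roots with respect to a Cartan subalgebra of $\fx$. For $\alpha\in\bA_1$ we must show that one of $\pm\alpha$ is a root of $\fx$. If $\alpha\notin\bA_2$, one of them is a root of $\fp_1\cap\fn_2\subset\fx$. If $\alpha\in\bA_2$, both are roots of $\fb$, and one of them is a root of the parabolic subalgebra $\theta_2\fb$. This proves the claim.

The surjections $\fx\to\hat\fp$ and $\fx\to\fy$ have solvable kernels. So $\hat\fp/\rad\hat\fp=\fy/\rad\fy$, and $\theta_2$ induces an automorphism $\hat\theta$ of this algebra. Apply the induction hypothesis to $\fa_1$ with the pairs $(\fa_1,\theta_1)$ and $(\hat\fp,\hat\theta)$. We get a $\theta_1$-stable full reductive subalgebra $\hat\fm\subset\hat\fp$ whose image in $\hat\fp/\rad\hat\fp$ is $\hat\theta$-stable.

Lift a Cartan subalgebra of $\hat\fm$ to a Cartan subalgebra $\ft$ of $\fx$. Let $\fm$ be the preimage of $\hat\fm$ in the Levi factor of $\fp_1$ that contains $\ft$. It is full and reductive, and it has the same roots as $\hat\fm$, so it lies in $\fx$. It remains to correct $\bar\fm=\pi_2(\fm)$ without changing $\pi_1(\fm)$.

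Put $\fv=\nil\fy$. By the choice of $\hat\fm$, the subalgebra $\bar\fm+\rad\fy=\bar\fm\oplus\fv$ is $\theta_2$-stable. By (F1), $\theta_2\bar\fm=\exp(v)\bar\fm$ for a unique $v\in\fv$. Applying $\theta_2$ again gives $\exp(\theta_2v)\exp(v)=1$, that is, $\theta_2v=-v$. Hence $\exp(v/2)\bar\fm$ is $\theta_2$-stable.

Consider the ideal $\fv_1=\fy\cap\nil\fb$ of $\fy$. A root of $\fy$ belongs to $\fv$ iff its negative is missing from $\fb$ or from $\theta_2\fb$. Thus
$$\fv=\fv_1+\theta_2\fv_1=\fv^{\theta_2}+\fv_1 .$$
So we can write $\exp(v/2)=\exp(v_+)\exp(\pi_2n)$ with $v_+\in\fv^{\theta_2}$ and $n\in\fn_1\cap\fp_2$. The subalgebra $\exp(n)\fm$ is invariant: its image in $\fa_1$ is $\hat\fm$, and its image in $\fa_2$ is $\exp(-v_+)\exp(v/2)\bar\fm$.
\end{proof}

Let $\fw$ be the sum of all invariant subspaces. It is invariant, and so is $[\fw,\fw]$. Hence $\fw$ is a subalgebra, and it is full by Lemma \ref{exist}. By a {\it core} we mean an invariant Levi factor of $\fw$. Put
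$$\fu=\{v\in\nil\fw\mid\theta_i\pi_iv=\pi_iv\ \text{ for }i=1,2\}.$$

\begin{lemma}\label{core}
Every invariant full reductive subalgebra lies in a core. In particular, cores exist. The group $\exp\fu$ acts simply transitively on them.
\end{lemma}

\begin{proof}
Let $\fm_0$ be such a subalgebra, and let $\fm$ be the Levi factor of $\fw$ containing it. Then $\pi_i\fm$ is the only Levi factor of $\pi_i\fw$ containing $\pi_i\fm_0$, so it is $\theta_i$-stable. Thus $\fm$ is a core.

Any Levi factor of $\fw$ equals $\exp(v)\fm$ for a unique $v\in\nil\fw$. Its image $\exp(\pi_iv)\pi_i\fm$ is sent by $\theta_i$ to $\exp(\theta_i\pi_iv)\pi_i\fm$. By (F1) applied to $\pi_i\fw$, the two coincide iff $\theta_i\pi_iv=\pi_iv$.
\end{proof}

We return to the double. From now on the first pair is $(\fp_1,\tau)$ and the second is an admissible pair, $(\fp,\theta)$ or $(\fp,\xi)$. We speak of cores for $\theta$ or for $\xi$. Since $\nil\fw\subset[\fw,\fw]$, its images in $\fz_1$ and $\fz$ vanish. So for the pair $(\fp,\theta)$ and any $\fl_0$,
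\begin{equation}\label{uin}
\fu\subset\fg\cap\fl(\fp,\theta,\fl_0).
\end{equation}

Let $\fm$ be a core. Both involutions act on $\fm'$ and change the sign of the scalar product. Each simple ideal of $\fm'_\CC$ lies in a simple ideal of $\fs_\CC$, so $J$ acts on it by a nonzero scalar. Thus $J$ is invertible, $[Jv,w]=J[v,w]$, and $J$ preserves the sets of semisimple and of nilpotent elements. It anticommutes with both involutions, since they preserve $\kappa$.

Call $(\xi,\fm)$ {\it semisimple} if $\fm$ is a core for $\xi$ and $\tau\xi$ is a semisimple automorphism of $\fm'$. In this case define $\ff$ as in Section \ref{class}. Then $\ff\subset\fg\cap\fl(\fp,\xi,\fl_0)$. So $\Int\ff$ is realized by elements of $G$ that preserve $\fp$, $\xi$, $\fl_0$, $\fm$ and $J$.

\begin{lemma}\label{roots}
Let $\ft$ and $(\fp,\xi)$ be as in Section \ref{class}. Then $\ft$ lies in a unique core $\fm$ for $\xi$. The root system of $\fm$ is $\bU$, and $(\xi,\fm)$ is semisimple. The roots of $\nil\fw$ are the vertices of the path components contained in $\bP_1\cap\bP$.
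\end{lemma}

\begin{proof}
The subalgebra $\ft$ is invariant, so the first claim follows from Lemma \ref{core} and (F1). The formation of $\fw$ commutes with complexification, since the largest invariant subspace of $\fs_\CC$ is stable under conjugation. A sum of $\ft_\CC$ and root spaces is invariant iff its roots form a union of components of the graph lying in $\bP_1\cap\bP$. So the roots of $\fw$ are the vertices of all such components.

A component and its negative both lie in $\bP_1\cap\bP$ iff the component lies in $\bA_1\cap\bA$. This means that all its vertices have degree two, that is, it is a cycle. Finally, $\tau\xi$ preserves the Cartan subalgebra $\ft\cap\fm'$ of $\fm'$. A power of $\tau\xi$ is therefore diagonal in a root basis, so $\tau\xi$ is semisimple.
\end{proof}

\begin{lemma}\label{cartan}
Let $(\xi,\fm)$ be semisimple. Then $\ff$ is reductive in $\fm'$. If $\fh$ is a Cartan subalgebra of $\ff$, its centralizer $\ft$ in $\fm$ is an invariant Cartan subalgebra of $\fs$, and $\ft\cap\ff=\fh$.
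\end{lemma}

\begin{proof}
We use the following theorem (see \cite{BM} and \cite[Ch.~4, \S4]{OV}). The fixed subalgebra of a semisimple automorphism of a semisimple Lie algebra is reductive in it, and the centralizer of a Cartan subalgebra of the fixed subalgebra is a Cartan subalgebra of the whole algebra.

The fixed subalgebra of $\tau\xi$ is $\tau$-stable, and the eigenspaces of $\tau$ on it are $\ff$ and $J\ff$. Applying the theorem to $\tau\xi$, and then to $\tau$ on the derived algebra of $\ff\oplus J\ff$, we see that $\ff$ is reductive in $\fm'$.

The subspace $\fh\oplus J\fh$ consists of commuting semisimple elements and is its own centralizer in $\ff\oplus J\ff$. So it is a Cartan subalgebra there. It has the same centralizer in $\fm'$ as $\fh$. This centralizer is thus a Cartan subalgebra of $\fm'$, stable under $\tau$ and $\xi$. Adding $Z(\fm)$ gives $\ft$. The subspace $Z(\fm)$ is invariant, since its images are the centers of $\pi_1\fm$ and $\pi\fm$. Hence $\ft$ is invariant.
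\end{proof}

Consequently, in Lemma \ref{roots}, $\ft\cap\ff$ is a Cartan subalgebra of $\ff$ iff $\tau\xi$ fixes a regular element of $\ft\cap\fm'$. This means that $\tau\sigma$ preserves a Weyl chamber of $\bU$, as stated in Note 2 to Theorem \ref{main}.

\begin{lemma}\label{jordan}
Fix $\fp$ and $\fm$. Formula \eqref{theta} gives a bijection from the pairs $(\xi,x)$, with $(\xi,\fm)$ semisimple and $x\in\ff$ nilpotent, to the admissible $\theta$ that have $\fm$ as a core. The subalgebra $\fw$ is the same for $\theta$ and for $\xi$.
\end{lemma}

\begin{proof}
Suppose $\xi$ is admissible with core $\fm$, and $v\in\fm'$ satisfies $\xi v=-v$. Then $\xi\exp(\ad v)$ is again admissible. A subalgebra containing $\fm$ is invariant for one of these involutions iff it is invariant for the other. So they have the same $\fw$, and $\fm$ is a core for both.

Given $(\xi,x)$, apply this to $v=Jx$. Since $\tau\xi$ fixes $v$, the equality $\tau\theta=(\tau\xi)\exp(\ad v)$ is the Jordan decomposition of $\tau\theta$ in $\Aut\fm'$. Hence $\theta$ determines $x$, and then $\xi$.

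Given $\theta$, write the Jordan decomposition $\tau\theta=s\exp(\ad v)$ with $v\in\fm'$ nilpotent. Conjugation by $\tau$ or by $\theta$ inverts $\tau\theta$, so $\tau v=\theta v=-v$. Put $\xi=\theta\exp(-\ad v)\in\Aut\fa$. By the first paragraph, $\xi$ is admissible with core $\fm$. We have $\tau\xi=s$ on $\fm'$ and $\xi v=-v$. So $x=J^{-1}v$ is a nilpotent element of $\ff$.
\end{proof}

We also need three facts about a real or complex reductive Lie algebra $\ff$. For the first two see \cite[\S\S3.3, 3.4, 9.2, 9.4]{CM}, and for the third see \cite[Ch.~VI]{Kn}.

\begin{itemize}
\item[(N1)] (Jacobson--Morozov, Kostant.) For a nilpotent $x\in\ff'$ there is $y$ such that $([x,y],x,y)$ is an $\mathfrak{sl}_2$-triple. The subalgebra $\fu_x=\ff^x\cap[x,\ff]$ consists of nilpotent elements, and $\exp\fu_x$ acts simply transitively on the set of such $y$. Moreover $\ff^x=\ff_0\oplus\fu_x$, and $\ff_0$ is reductive.
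\item[(N2)] Two triples with the same $x-y$ are conjugate under $\Int\ff$. For $k=\RR$ this is Rao's theorem. For $k=\CC$ it is Mal'cev's theorem, because $x-y$ is conjugate to $\sqrt{-1}\,[x,y]$.
\item[(N3)] All fundamental Cartan subalgebras are conjugate under $\Int\ff$. A semisimple element of $\ff'$ with purely imaginary eigenvalues lies in one of them.
\end{itemize}

Lemmas \ref{roots}--\ref{jordan} and (N2) justify the construction in Section \ref{class}. They also show that the orbit depends on $(x,y)$ only through $h$.

\begin{proof}[Proof of Theorem \ref{main}]
The construction makes sense for every adapted $\ft$ and is $G$-equivariant. So we may allow all adapted $\ft$, and prove that the orbits correspond to the $G$-conjugacy classes of collections.

1) Write a given Lagrangian subalgebra as $\fl(\fp,\theta,\fl_0)$. Choose a core $\fm$ for $\theta$, and let $(\xi,x)$ be given by Lemma \ref{jordan}. Choose $y$ by (N1). By (N3), $h=x-y$ lies in a fundamental Cartan subalgebra $\fh$ of $\ff$. Let $\ft$ be the centralizer of $\fh$ in $\fm$. By Lemma \ref{cartan}, $\ft$ is adapted, $\pi(\ft)$ is $\xi$-stable, and \eqref{fund} holds. By Lemma \ref{roots}, $\fm$ is the subalgebra attached to $\bU$. So the given subalgebra is obtained from the collection $(\ft,\bP,\sigma,\xi,h,\fl_0)$.

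2) Suppose two collections give the same orbit, and mark the second one by a tilde. We move the first one by elements of $G$, step by step. First we arrange that $\fl=\tilde\fl$. By Proposition \ref{triples}, the collections now have the same $\fp$, $\theta$ and $\fl_0$.

Both $\fm$ and $\tilde\fm$ are cores for $\theta$. By Lemma \ref{core} and \eqref{uin}, we can make them equal while keeping $\fl$ fixed. Then $\xi=\tilde\xi$ and $x=\tilde x$ by Lemma \ref{jordan}. By (N1) we can also make $y=\tilde y$, so that $h=\tilde h$.

Now $\ft\cap\ff$ and $\tilde\ft\cap\ff$ are Cartan subalgebras of the reductive centralizer $\ff^h$ of $h$. They are fundamental in it, since the roots of $\ff^h$ are roots of $\ff$. An element of $\Int\ff^h$ makes them equal and preserves $\fp$, $\xi$, $h$, $\fl_0$ and $\fm$. By Lemma \ref{cartan} we then have $\ft=\tilde\ft$, and the collections coincide.
\end{proof}

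\section{Proof of Theorems \ref{stab} and \ref{red}}\label{pr3}

\begin{proof}[Proof of Theorem \ref{stab}]
1) Let $N$ be the stabilizer of $\fl$. It preserves $\fp$, $\theta$, $\fw$ and $\fu$, and $\ff^x\subset\fl\cap\fg\subset\Lie N$. So $\fu\oplus\fu_x$ is a subalgebra of $\fl\cap\fg$ consisting of nilpotent elements of $\fs$. The corresponding connected subgroup $U\subset G$ maps isomorphically onto a unipotent subgroup of $\Aut\fs$. Hence $U$ is closed and simply connected.

The group $N$ acts on the set of pairs formed by a core and an element $y$ completing the nilpotent element $x$ of that core to a triple in $\ff$. By Lemma \ref{core} and (N1), $U$ acts simply transitively on this set. The stabilizer of $(\fm,y)$ is $C$. By Lemma \ref{jordan}, $C$ fixes $\xi$ and $x$, so it normalizes $U$. Thus $N=C\ltimes U$.

The algebra $\Lie C$ normalizes $\fm$, so it lies in $\fm'\oplus Z(\fm)\oplus\fe$. Its action on $\fm'$ commutes with $\tau$ and $\xi$ and kills $x$ and $y$. Hence its projection to $\fm'$ lies in $\ff_0$. Conversely, $\ff_0$ and $V$ lie in $\fl\cap\Lie C$. Putting $\fy=\Lie C\cap(Z(\fm)\oplus\fe)$, we get
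$$\Lie C=\fy\oplus\ff_0,\qquad \fl\cap\Lie C=V\oplus\ff_0 .$$
This gives the decomposition of $\fl\cap\fg$, and shows that $C_0$ is normal in $C$.

It remains to prove that $\dim\fu=\nu$. For real $t$ put $\theta_t=\xi\exp(t\ad Jx)$. The algebra $\fv=\nil\fw$ does not depend on $t$. The subalgebra $\fu(t)$ attached to $\theta_t$ is the kernel of the natural map
$$\fv\longrightarrow(1-\tau)\pi_1\fv\ \oplus\ (1-\theta_t)\pi\fv .$$
The dimension of the target is constant, since the $\theta_t$ form a continuous family of involutions. Take $t=0$ and use Lemma \ref{roots}. In a root basis there is one unknown for each vertex of the $\nu$ paths, and one equation for each edge. This equation makes the two adjacent unknowns proportional with a nonzero ratio. So the map is onto and $\dim\fu(0)=\nu$. The same then holds for small $t$. All $\theta_t$ with $t>0$ are conjugate under $\exp(\RR[x,y])\subset G$, so $\dim\fu(1)=\nu$.

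2) By Drinfeld's theorem, a space exists iff $C_0U$ is closed, that is, iff $C_0$ is closed. Let $Y$, $Y_V$, $F_0$, $H_0$ be the connected subgroups with Lie algebras $\fy$, $V$, $\ff_0$, $\fh_0$, each with its own Lie group topology. The group $Y$ is closed in $G$, being the identity component of the kernel of $C\to\Aut\fm'$.

The group $\Lambda=Y\cap F_0$ is central in $F_0$. Since $\fh_0$ is fundamental, $H_0$ is a closed subgroup of $F_0$ containing its center. Multiplication $Y\times F_0\to C^0$ is a covering. The preimages of $C_0$ and of $Y_VH_0$ under it are $Y_V\Lambda\times F_0$ and $Y_V\Lambda\times H_0$. So each of $C_0$ and $Y_VH_0$ is closed iff $Y_V\Lambda$ is closed in $Y$. This proves the first assertion.

The group $\Lambda$ is also central in the connected semisimple subgroup with Lie algebra $(\fm')^\tau\subset\fg$. If $G$ is complex or linear, that subgroup has finite center. Then $\Lambda$ is finite, and $Y_V\Lambda$ is closed iff $Y_V$ is.

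3) The subgroups $S$ in Drinfeld's theorem are the closed subgroups of $N$ with identity component $C_0U$, taken up to conjugacy in $N$. They correspond to the discrete subgroups of $N/C_0U=\Gamma$.

4) Write $\fp_2=\fp$, $\theta_1=\tau$, $\theta_2=\theta$. Let $\fm_i$ be the Levi factor of $\fp_i$ containing $\fm$. It is $C$-stable by (F1), and $C$ acts trivially on $Z(\fm_i)\simeq\fz_i$. Let $\fo\subset Z(\fm)$ be the subspace of $C$-fixed vectors. We have
$$Z(\fm)=Z(\fm_i)\oplus(Z(\fm)\cap\fm_i'),$$
and $\pi_i$ identifies the second summand with $Z(\pi_i\fm)$. Hence $\fo\supset Z(\fm_i)$, and $\pi_i\fo$ is the space of $C$-fixed vectors in $Z(\pi_i\fm)$. This space is $\theta_i$-stable.

So the centralizer of $\fo$ in $\fs$ lies in $\fm_1\cap\fm_2$ and is invariant. It is reductive and contains the core $\fm$, so it equals $\fm$. The centralizer $M$ of $\fo$ in $\Int\fs_\CC$ is connected, as is the centralizer of any subspace of a Cartan subalgebra. Its Lie algebra is $\fm_\CC$. Therefore $C$, which acts through $M$, fixes $Z(\fm)$ pointwise.

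Conversely, an element $g\in G$ fixing $Z(\fm)$ pointwise acts through $M$. So it preserves $\fm$ and $\fp$ and is trivial on $\fz$. It is trivial on $\fe$ because $\fe$ is central. If $g$ also fixes $x$ and $y$ and commutes with $\xi$, then $g\in C$. This proves the description of $C$. It follows that $C$ acts trivially on $\fy$, so the image $\Gamma^0$ of $Y$ is central.

Under the last hypothesis, $\fg=\fs^\tau\oplus Z(\fg)$. The kernel of $G\to\Aut\fs$ lies between the center of $G$ and the identity component of that center, so it has finitely many components. The image is connected and semisimple, so it has finite index in the group of $k$-points of an algebraic group. The group $C$ is the preimage of an algebraic subgroup. Hence $C$, and with it $\Gamma$, has finitely many components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
1) Every Lagrangian subspace $\fl_0$ of $\fq\oplus\fq^*$ has the stated form for a unique subspace $\fb$ and a unique skew form $\beta$ on it. It is a subalgebra iff the expression
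$$\langle[a+\lambda,b+\mu],c+\eta\rangle
=\omega(a,b,c)+\lambda([b,c]_\fq)+\mu([c,a]_\fq)+\eta([a,b]_\fq)$$
vanishes on $\fl_0$. Taking $c=0$, we find that $\fb$ must be a subalgebra. Given this, the condition is \eqref{beta}.

2) An element of $G$ that takes $\fl(\fp,\theta,\fl_0)$ to $\fl(\fp,\theta,\tilde\fl_0)$ preserves $\fp$, so it acts trivially on $\fz$. On $\fe$ it acts as an element of the connected subgroup with Lie algebra $\fk\oplus Z(\fg)$. This subgroup acts trivially on $\fs$. Hence the two orbits coincide iff this subgroup takes $\fl_0$ to $\tilde\fl_0$. Its semisimple part acts on the pairs $(\fb,\beta)$ through $\Int\fk$. For $z\in Z(\fg)$, the element $\exp z$ sends $a+\lambda$ to $a+\lambda+[z,a]$. Since $\langle[z,a],b\rangle=\langle z,[a,b]_\fq\rangle$, this is the stated shift.
\end{proof}

\section{An example}\label{ex}

To illustrate the parameters, take $G=PSL_2(\RR)$ and $\fd=\mathfrak{sl}_2(\CC)$, viewed as a real Lie algebra. Then $\ft=\fh\oplus i\fh$, where $\fh\subset\fg$ is the compact or the split Cartan subalgebra. Let $K$ and $A$ be the corresponding connected subgroups, and let $U_+$ be a maximal unipotent subgroup normalized by $A$.

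Suppose first that $\fp=\fd$. By \eqref{fund}, $\tau\xi$ fixes $\ft$ pointwise, so it multiplies a root vector by a number $c$. For compact $\fh$ we have $c\in\RR^*$. For split $\fh$ we have $|c|=1$, and $c$ is equivalent to $c^{-1}$. If $c\ne1$, then $\ff=\fh$ and $h=0$. If $c=1$, then $\ff=\fg$, condition \eqref{fund} forces $\fh$ to be compact, and $h$ takes three values.

Suppose now that $\fp$ is a Borel subalgebra. Then $\fm=\ft$, and $\fl_0$ is $\fh$ or $i\fh$. For compact $\fh$ there are two classes of $\fp$, with $\nu=0$. For split $\fh$ there is one, with $\nu=1$. Theorem \ref{stab} gives the following complete list.

\begin{center}
\begin{tabular}{llll}
$\fh$ & parameters & $\Gamma$ & stabilizer $S$\\ \hline
compact & $c\ne1$ & $1$ & $K$\\
compact & $c=1$, $h=0$ & $1$ & $G$\\
compact & $c=1$, $h\ne0$ (two values) & $1$ & $U_+$\\
split & $c\ne\pm1$ & $1$ & $A$\\
split & $c=-1$ & $\mathbb Z/2$ & $A$ or its normalizer\\
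compact & Borel (two classes), $\fl_0=\fh$ & $1$ & $K$\\
compact & Borel (two classes), $\fl_0=i\fh$ & $K$ & a finite subgroup of $K$\\
split & Borel, $\fl_0=\fh$ & $1$ & $AU_+$\\
split & Borel, $\fl_0=i\fh$ & $A$ & $\Delta U_+$, $\Delta\subset A$ discrete
\end{tabular}
\end{center}

\end{sloppypar}

\end{document}
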